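# Cannon–Thurston maps and measures: arbitrary currents and sharp moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a closed fibered hyperbolic 3-manifold, we determine exactly which geodesic currents on the fiber have Cannon–Thurston image singular to every totally ergodic measure class on the sphere. We prove the same singularity for random walks on the fiber group with a finite moment of any positive order. For singularity to Lebesgue measure, and to hitting measures of walks with finite first moment, we find the optimal conditions: a logarithmic moment in $\mathbb H^2$, or a moment of order $1/2$ in $\mathbb H^3$. These results follow from general theorems on groups acting on hyperbolic spaces, which also strengthen the commensurability theorem of Kim and Zimmer.

## 1. Introduction

Let $M$ be a closed orientable hyperbolic 3-manifold fibering over the circle. Let $\Gamma=\pi_1(M)$, let $\chi:\Gamma\to\mathbb Z$ be the induced surjection, and let $\Gamma_0=\ker\chi$ be the fiber group. Let $F:S^1\to S^2$ be the Cannon–Thurston map [CT]. Write $|g|_2$ and $|g|_3$ for the displacement of a base point in $\mathbb H^2$ and in $\mathbb H^3$.

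A *current* on a hyperbolic group $H$ is an $H$-invariant Radon measure on the space $\partial^2H$ of ordered pairs of distinct boundary points. An invariant measure class is *totally ergodic* if every finite index subgroup acts ergodically.

### 1.1. Previous results

Tukia [Tu] proved that the image under $F$ of Lebesgue measure is singular to Lebesgue measure. Gadre, Maher, Pfaff and Uyanik [GMPU] proved $F_*\mu\perp\nu$ for hitting measures $\mu,\nu$ of walks on $\Gamma_0,\Gamma$ with exponential moments. The strongest results known to me are the following two.

- **Hamenstädt** [Ha, Theorem 2]. Let $[\mu]$ be an ergodic $\Gamma_0$-invariant measure class on $S^1$ such that $[\mu]\times[\mu]$ is the class of a current. Then $F_*\mu$ is singular to every totally ergodic $\Gamma$-invariant class.
- **Kim–Zimmer** [KZ]. Consider two non-elementary walks in a group acting metrically properly on a hyperbolic space, *both* with finite first moment. If their hitting measures are not singular, they generate commensurable subgroups. The same holds for mapping class groups with the Teichmüller metric. In particular, $F_*\mu\perp\nu$ when both walks have finite first moment for $|\cdot|_3$. Some moment condition is necessary [KZ, Proposition 6.1].

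### 1.2. New results for fibered manifolds

Call a measure *$\chi$-dissipative* if it is carried by a $\Gamma$-invariant Borel set $D$ that admits a Borel map $\pi:D\to\mathbb Z$ with $\pi(g\xi)=\pi(\xi)+\chi(g)$. Such a measure is singular to every totally ergodic $\Gamma$-invariant class. It is also singular to the stationary measure of every walk generating $\Gamma$, with no moment assumption (Lemma 7.1).

**Theorem 1.** *Let $c\ne0$ be any current on $\Gamma_0$, and let $[\mu_c]$ be the image of its measure class under $(x,y)\mapsto y$. The following are equivalent.*

1. *$c$ gives zero mass to the stable and unstable laminations of the monodromy.*
2. *$F_*\mu_c$ is $\chi$-dissipative.*
3. *$F_*\mu_c$ is singular to every totally ergodic $\Gamma$-invariant measure class.*

*A single pair $(D,\pi)$ works for all currents satisfying 1.*

Currents of product class satisfy condition 1. So Theorem 1 removes the product and ergodicity hypotheses from Hamenstädt's theorem and identifies all exceptions.

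**Theorem 2.** *Let $m_0$ be a non-elementary probability measure on $\Gamma_0$, with hitting measure $\mu$ on $S^1$, and let $h$ have law $m_0$.*

**(a)** *If $\mathbb E|h|_2^p<\infty$ for some $p>0$, or if $\mathbb E|h|_3<\infty$, then $F_*\mu$ is $\chi$-dissipative.*

**(b)** *If $\mathbb E\log(1+|h|_2)<\infty$, or if $\mathbb E|h|_3^{1/2}<\infty$, then $F_*\mu$ is singular to Lebesgue measure and to the hitting measure of every walk that generates $\Gamma$ and has finite first moment.*

**(c)** *Both conditions in (b) are optimal. There is a fully supported $m_0$ such that $F_*\mu$ is Lebesgue measure and*
$$\mathbb E\big(\log(1+|h|_2)\big)^p+\mathbb E|h|_3^{p/2}<\infty\qquad\text{for all }0<p<1.$$

### 1.3. The general theorems

Let a countable group $G$ act by isometries on a separable geodesic Gromov hyperbolic space $X$. Fix $o\in X$ and put $|g|=d(o,go)$. We assume throughout:

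> **(WA)** For every $r$ there is $L$ such that, for each $u\in G$ with $|u|\ge L$, only finitely many elements of $G$ move both $o$ and $uo$ by at most $r$.

Metrically proper actions and acylindrical actions satisfy (WA). The latter include mapping class groups acting on curve graphs [Bo].

A probability measure $m$ on $G$ is *non-elementary* if the semigroup generated by its support contains two loxodromics with disjoint fixed sets. For metrically proper actions it suffices that the generated group does [KZ, §2.4]. The walk $w_n=g_1\cdots g_n$ with independent steps of law $m$ then satisfies $w_no\to\xi\in\partial X$ almost surely. The law of $\xi$, the *hitting measure*, is stationary and non-atomic [MT, Theorem 1.1].

We treat currents and walks together. A *process* in a subgroup $H<G$ is a stationary sequence $(h_n)_{n\in\mathbb Z}$ of random elements of $H$ with the following property. If $s_0=e$ and $s_n=s_{n-1}h_n$, then almost surely $s_no$ converges to distinct points $\xi^\pm\in\partial X$ as $n\to\pm\infty$. Its *exit measure* is the law of $\xi^+$. Ergodicity is not assumed. A non-elementary walk gives a process, because its two limits are independent and non-atomic.

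**Theorem A.** *For each $H<G$ there is an $H$-invariant Borel set $E_H\subset\partial X$ with the following properties.*

1. *$E_H$ carries the exit measure of every process in $H$ with $\mathbb E|h_1|<\infty$.*
2. *There is a $G$-equivariant Borel map from $GE_H$ to the set of nonempty finite subsets of $G/H$.*
3. *$E_H$ is null for the hitting measure of every non-elementary walk that generates a group $K$ with $[K:K\cap H]=\infty$. No moment is required.*
4. *If $H$ lies in subgroups of $G$ of arbitrarily large finite index, then $E_H$ is null for every totally ergodic $G$-invariant class.*
5. *Suppose $H$ is a non-elementary hyperbolic group and its orbit map extends continuously to $F:\partial H\to\partial X$. Then for every current $c$ on $H$, we have $F(y)\in E_H$ for $c$-almost every $(x,y)$ with $F(x)\ne F(y)$.*

Part 5 applies to every non-elementary hyperbolic normal subgroup of a hyperbolic group [Mit].

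**Theorem B.** *Let $\nu_0$ be the exit measure of a process in $H$. Let $\nu$ be the hitting measure of a non-elementary walk that generates a finitely generated group $K$ with $[K:K\cap H]=\infty$. Put*
$$\ell_0(T)=1+\mathbb E\min(|h_1|,T),\qquad \ell(T)=1+\mathbb E\min(|g_1|,T).$$
*If $\nu_0\not\perp\nu$, then*
$$\liminf_{T\to\infty}\ \ell_0(T)^2\,\ell(T)/T>0 .$$
*In particular, $\nu_0\perp\nu$ if $\mathbb E|h_1|^p$ and $\mathbb E|g_1|^q$ are finite for some $p,q\in[0,1]$ with $2p+q\ge2$.*

For finitely generated subgroups, the Kim–Zimmer conclusion therefore holds when both walks have moments of order $2/3$.

In the next two theorems $G$ is a non-elementary hyperbolic group, $X$ is a Cayley graph, $o=e$, and $H<G$ is finitely generated with word length $|\cdot|_H$.

**Theorem C.** *Let $H$ have infinite index. Let $\nu$ be the hitting measure of a walk that generates $G$ and has finite first moment. If the exit measure of a process in $H$ is not singular to $\nu$, then*
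$$\liminf_{t\to\infty}\ \mathbb P(|h_1|_H>t)\,\log t>0 .$$
*In particular, $\mathbb E\log(1+|h_1|_H)=\infty$.*

**Theorem D.** *Let $\chi:G\to\mathbb Z$ be a surjective homomorphism vanishing on $H$. If a non-elementary walk on $H$ has a finite moment of some positive order for $|\cdot|_H$, then its hitting measure is $\chi$-dissipative for the action of $G$.*

Section 8 shows that the bounds in Theorems B and C are attained up to constants, and that finite generation is needed in Theorem B. I do not know the optimal conditions in Theorem 2(a), or whether $2p+q\ge2$ is optimal when $q<1$.

The idea of separating measures by the time that rays spend near a subgroup comes from [GMPU] and [KZ]. The main new tool is Proposition 4.3, which bounds that time through the Green function of the coset graph.

## 2. Hyperbolic geometry

Extend the Gromov product $(x|y)_z$ to $x,y\in X\cup\partial X$ by taking lower limits. It is Borel, and 1-Lipschitz in each argument that lies in $X$. Fix an integer $\delta\ge1$ for which the following standard estimates hold [BH, III.H]:

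- **(G1)** $(x|y)_z\ge\min\{(x|w)_z,(w|y)_z\}-\delta$ for $x,y,w\in X\cup\partial X$.
- **(G2)** $|(x|\xi)_y+(y|\xi)_x-d(x,y)|\le\delta$ for $x,y\in X$ and $\xi\in\partial X$.

The letter $C$ denotes constants that may change from line to line.

If $(x|\xi)_z\le r$ and $(x|\xi)_{z'}\le r$, these estimates give $(z|z')_x\ge\min\{d(x,z),d(x,z')\}-r-2\delta$. Hence
$$d(z,z')\le|d(x,z)-d(x,z')|+2r+4\delta.\tag{2.1}$$
If $(o|\xi)_x\le r$, then by (G2), for every $z\in X$,
$$(x|\xi)_z\ge d(o,x)-d(o,z)-r-\delta,\tag{2.2}$$
and by (2.1), for every geodesic ray $\gamma$ from $o$ to $\xi$,
$$d\big(x,\gamma(d(o,x))\big)\le2r+4\delta.\tag{2.3}$$

Let $\nu$ be the hitting measure of a non-elementary walk, and put $\sigma(r)=\sup_{x\in X}\nu\{\xi:(x|\xi)_o>r\}$. By (G1),
$$\sigma(r)^2\le(\nu\otimes\nu)\{(\xi|\xi')_o>r-\delta\}.$$
Since $\nu$ has no atoms, $\sigma(r)\to0$ as $r\to\infty$. For a finite stopping time $\tau$, the point $w_\tau^{-1}\xi$ has law $\nu$ and is independent of $w_\tau$. Therefore
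$$\mathbb P\big((o|\xi)_{w_\tau o}>r\big)\le\sigma(r).\tag{2.4}$$

Fix $\varepsilon>0$ with $e^{2\varepsilon\delta}\le2$. The next lemma is the usual chain inequality behind visual metrics.

**Lemma 2.1.** *For $n\ge1$ and $z,x_0,\dots,x_n\in X$,*
$$e^{-\varepsilon(x_0|x_n)_z}\le2\sum_{j<n}e^{-\varepsilon(x_j|x_{j+1})_z}.$$

*Proof.* Let $s$ be the sum. Choose $k<n$ so that the terms with $j<k$, and the terms with $j>k$, each add up to at most $s/2$. Cut the chain at $x_k$ and $x_{k+1}$. By induction, the endpoints $x,y$ of each nonempty piece satisfy $e^{-\varepsilon(x|y)_z}\le s$. There are at most three pieces, so two applications of (G1) finish the proof. ∎

In the setting of Theorems C and D, apply the lemma to the prefixes of a shortest $H$-word for $h\in H$. Since $d(z,x_j)\le(x_j|x_{j+1})_z+d(x_j,x_{j+1})$, we obtain a constant $C_0$ with
$$d(z,H)\le(e|h)_z+C_0\log(2+|h|_H).\tag{2.5}$$

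Call $(R,u)\in\mathbb N\times G$ *admissible* if only finitely many elements move both $o$ and $uo$ by at most $4R+12\delta+1$. By (WA), this holds for a given $R$ whenever $|u|$ is large. For an admissible pair, define the *tube*
$$\mathcal T(x,\xi)=\{a\in G:\ (x|\xi)_{ao}\le R,\ (x|\xi)_{auo}\le R\}.$$
Define $\mathcal T'(x,\xi)$ in the same way, with $R+\delta$ in place of $R$. Both depend equivariantly on $(x,\xi)$.

**Lemma 2.2.** *There is $C=C(R,u)$ such that, for all $x,\xi,t$, at most $C$ elements $a\in\mathcal T'(x,\xi)$ satisfy $t\le d(x,ao)<t+1$.*

*Proof.* Put $\rho=2R+6\delta$. By (2.1), the difference $d(x,auo)-d(x,ao)$ has absolute value in $[|u|-\rho,|u|]$. Divide the elements into two classes according to its sign. For $a,a'$ in the same class, (2.1) gives $d(ao,a'o)\le1+\rho$ and $d(auo,a'uo)\le1+2\rho$. Thus $a^{-1}a'$ lies in the finite set from the definition of admissibility. ∎

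## 3. Lower bounds, and proof of Theorem A

**Lemma 3.1.** *For almost every sample path of a process, there are an admissible pair and a set $I\subset\mathbb N$ of positive density with the following property. The elements $s_n$, $n\in I$, are distinct, and for each $x\in X$ all but finitely many of them lie in $\mathcal T(x,\xi^+)$.*

*Proof.* For admissible $(R,u)$, let $A_{R,u}$ be the event
$$(\xi^-|\xi^+)_o\le R-\delta,\qquad(\xi^-|\xi^+)_{uo}\le R-\delta,\qquad s_k\ne e\text{ for all }k>0.$$
Shifting the sequence by $n$ replaces $\xi^\pm$ by $s_n^{-1}\xi^\pm$.

Almost every path has a shift in one of these countably many events. Indeed, choose $R\ge(\xi^-|\xi^+)_o+\delta$. By Poincaré recurrence, $(\xi^-|\xi^+)_{s_no}\le R-\delta$ for infinitely many $n>0$. Since $|s_n|\to\infty$, one such $u=s_n$ makes $(R,u)$ admissible. Now shift to the last time $k\ge0$ with $s_k=e$.

By Birkhoff's theorem, almost every path that visits $A_{R,u}$ does so along a set $I$ of positive density. The $s_n$, $n\in I$, are distinct, because none of them is visited again.

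Let $z\in\{s_no,s_nuo\}$, with $n\to\infty$ in $I$. Then $z\to\xi^+\ne\xi^-$, so $(z|\xi^-)_x$ stays bounded. By (G2), $(x|\xi^-)_z\to\infty$. Since $(\xi^-|\xi^+)_z\le R-\delta$, (G1) gives $(x|\xi^+)_z\le R$ for large $n$. ∎

We also use the following **maximum principle**. Suppose the group generated by the support of $m$ acts transitively on an infinite set. Then every summable $f\ge0$ on that set with $f(y)=\sum_gm(g)f(g^{-1}y)$ vanishes. Otherwise the set where $f$ is maximal would be finite, nonempty and invariant.

*Proof of Theorem A.* For an admissible pair $P$, define
$$\Delta_P(gH,\xi)=\inf_{x\in Go}\ \liminf_{T\to\infty}\frac1T\#\{a\in gH\cap\mathcal T(x,\xi):d(x,ao)\le T\}.$$
This function is Borel and invariant under the diagonal action of $G$. By Lemma 2.2, its sum over $G/H$ is bounded independently of $\xi$. Put
$$E_H=\{\xi:\ \Delta_P(H,\xi)>0\text{ for some admissible }P\}.$$

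**1.** By Birkhoff's theorem, almost every path satisfies $|s_n|\le Ln$ for all $n\ge1$ and some finite $L$. With $P$ and $I$ from Lemma 3.1, we get $\Delta_P(H,\xi^+)\ge\operatorname{density}(I)/L>0$.

**2.** Enumerate the admissible pairs. For $\xi\in GE_H$, take the first $P$ for which $\Delta_P(\cdot,\xi)$ is nonzero. Let $\Pi(\xi)$ be the set of cosets where this summable function is maximal.

**3.** Let $m$ be the step law and $\nu$ the hitting measure. The function $f(y)=\int\Delta_P(y,\xi)\,d\nu(\xi)$ is summable on $G/H$. Stationarity gives $f(y)=\sum_gm(g)f(g^{-1}y)$. The $K$-orbit of the coset $H$ is infinite, so $f(H)=0$. This holds for every $P$, so $\nu(E_H)=0$.

**4.** Suppose $E_H$ is not null. By ergodicity, $GE_H$ is conull and $\#\Pi(\xi)$ is almost everywhere a constant $k$. Choose $G_1\supset H$ of finite index greater than $k$. The image of $\Pi(\xi)$ in $G/G_1$ is a nonempty proper subset. As a function of $\xi$ it is invariant under the normal core of $G_1$, hence almost everywhere constant. By equivariance this subset is $G$-invariant, which is impossible.

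**5.** We use the flow space of Gromov and Mineyev [Min]. This is $\partial^2H\times\mathbb R$ with a proper cocompact $H$-action that covers the diagonal action and commutes with the translation flow $\phi_t$. It is equivariantly quasi-isometric to $H$, and the flow line over $(x,y)$ is a quasi-geodesic from $x$ to $y$. For a surface group one can take $T^1\mathbb H^2$.

Restrict $c$ to the invariant set $\{F(x)\ne F(y)\}$, and assume the restriction is nonzero. The measure $\mathfrak m=c\otimes dt$ is invariant under $H$ and under the flow. Choose a continuous, compactly supported $\varphi\ge0$ with $\sum_{h\in H}\varphi(h^{-1}v)=1$ for all $v$.

Sample $v=(x,y,t)$ with law proportional to $\varphi\,\mathfrak m$, and put $s_0=e$. Given $v$, choose the $s_n$, $n\ne0$, independently, with $\mathbb P(s_n=h\mid v)=\varphi(h^{-1}\phi_nv)$. For $k\le0\le l$ and $a_0=e$, the probability that $s_i=a_i$ for all $k\le i\le l$ is a fixed multiple of
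$$\int\prod_{i=k}^l\varphi(a_i^{-1}\phi_iv)\,d\mathfrak m(v).$$
This integral is unchanged by left translation of all the $a_i$ and by shifting the indices. Hence the sequence $h_n=s_{n-1}^{-1}s_n$ is stationary.

By properness, $h_1$ takes finitely many values. The $s_n$ follow the flow line at bounded distance, so $\xi^-=F(x)$ and $\xi^+=F(y)$. We have constructed a process, and part 1 gives $F(y)\in E_H$ almost everywhere on $\{\varphi>0\}$. The $H$-translates of this set cover the flow space, and $E_H$ is $H$-invariant. ∎

## 4. Upper bounds for the time spent near a subgroup

In this section $m$ is non-elementary and generates a finitely generated group $K$ with $[K:K\cap H]=\infty$. Its hitting measure is $\nu$. We fix an admissible pair, on which constants may depend.

Choose a finite generating set $\Sigma\subset\operatorname{supp}m$ of $K$. The set $Y=\{Hg:g\in K\}$, with edges from $y$ to $ys$ for $s\in\Sigma$, is an infinite, connected, locally finite graph. The next lemma is a form of the standard effective resistance bound, without any symmetry assumption.

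**Lemma 4.1.** *Let $y_0\in Y$, let $\tau$ be a bounded stopping time, and put*
$$f(y)=\mathbb E\#\{0\le n<\tau:y_0w_n=y\}.$$
*Then $\max f\le C\sqrt{\mathbb E\tau}$. If $f$ is supported in the ball of radius $k\ge1$ about $y_0$, then also $\max f\le Ck$. Here $C$ depends only on $m$ and $\Sigma$.*

*Proof.* Let $\Phi=\max f$, and assume $\Phi>0$. We have $f(y)\le\mathbf 1_{y=y_0}+\sum_gm(g)f(yg^{-1})$. Multiplying by $f(y)$ and summing gives
$$\tfrac12\sum_gm(g)\sum_y\big(f(yg)-f(y)\big)^2\le\Phi.$$
Take a shortest path, of length $\rho$, from a maximum point of $f$ to the set $\{f\le\Phi/2\}$. By Cauchy–Schwarz along this path, the left side is at least $(\min_\Sigma m)\,\Phi^2/(8\rho)$. Thus $\Phi\le C\rho$.

The first $\rho$ vertices of the path have $f>\Phi/2$, so $\rho\Phi/2\le\sum f=\mathbb E\tau$. This proves the first claim. In the second case $\rho\le2k+1$. ∎

We now pass from the walk to its limiting ray. Each point of the tube is charged to steps of the walk, with weights that depend only on the future of those steps.

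**Lemma 4.2.** *Let $b_1,b_2,\dots$ be independent random elements of $G$, and put $v_j=b_1\cdots b_j$. Suppose $v_jo\to\xi\in\partial X$ almost surely. Let $T\in[1,\infty]$, and let $J$ be a finite stopping time with $|v_j|\le2T$ for $j<J$. Let $N^*$ be the number of $a\in H\cap\mathcal T(o,\xi)$ with $|a|\le T$ and $(v_Jo|\xi)_{ao}>R+\delta$. Put*
$$W_j(a)=\mathbb E\Big[\mathbf 1_{a\in\mathcal T'(o,\,v_j^{-1}\xi)}\;e^{-\varepsilon(o|b_{j+1}o)_{ao}}\Big].$$
*Then*
$$\mathbb EN^*\le C\sum_{j\ge0}\ \sum_{|a|\le3T}\mathbb P(J>j,\ Hv_j=Ha^{-1})\,W_j(a),\tag{4.1}$$
$$\sum_{|a|\le3T}W_j(a)\le C\big(1+\mathbb E\min(|b_{j+1}|,T)\big).\tag{4.2}$$

*Proof.* Let $a$ be counted by $N^*$. Let $i$ be the least index with $a\notin\mathcal T'(v_io,\xi)$, so that $1\le i\le J$. For some $z\in\{ao,auo\}$ we have $(v_io|\xi)_z>R+\delta$ and $(o|\xi)_z\le R$. By (G1), $(o|v_io)_z\le R+\delta$. Apply Lemma 2.1 to $v_0o,\dots,v_io$, and move the base point from $z$ to $ao$. This gives
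$$1\le2e^{\varepsilon(R+\delta+|u|)}\sum_{j<J}\mathbf 1_{a\in\mathcal T'(v_jo,\xi)}\,e^{-\varepsilon(v_jo|v_{j+1}o)_{ao}}.$$
Sum over $a$. In the $j$-th term substitute $a=v_ja'$, so that $|a'|\le3T$ and $Hv_j=Ha'^{-1}$. The pair $(b_{j+1},v_j^{-1}\xi)$ is independent of $b_1,\dots,b_j$, so taking expectations gives (4.1).

For (4.2), use Lemma 2.2 and the inequality $(o|bo)_{ao}\ge\max(0,|a|-|b|)$. ∎

Put
$$N(\xi,T)=\#\{a\in H\cap\mathcal T(o,\xi):|a|\le T\}.$$
In the setting of Theorem C, let $T_k(\xi)$ be the least value of $|z|$ among vertices $z$ on geodesic rays from $e$ to $\xi$ with $d(z,H)\ge k$. If there is no such vertex, put $T_k(\xi)=\infty$.

**Proposition 4.3.** *For each $\beta>0$ there is $C_1$ such that:*

**(a)** *$\nu\{N(\xi,T)>C_1\sqrt{T\ell(T)}\}\le\beta$ for all large $T$.*

**(b)** *In the setting of Theorem C, $\nu\{N(\xi,T_k(\xi))>C_1k\}\le\beta$ for all large integers $k$.*

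*Proof.* Choose an integer $r$ with $\sigma(r)\le\beta/2$.

**(a)** Let $U_1,U_2,\dots$ be independent of each other and of the walk, with $U_j$ uniform in $\{1,\dots,2^j\}$. Group the steps of the walk into consecutive blocks of lengths $U_1,U_2,\dots$, and let $b_j$ be the product of the $j$-th block. The $b_j$ are independent.

Condition on $v_{j-1}$ and apply Lemma 4.1 with $\tau=2^j+1$. This gives
$$\sup_y\mathbb P(Hv_j=y)\le C2^{-j/2}.$$
By subadditivity, $1+\mathbb E\min(|b_{j+1}|,T)\le2\min(2^j\ell(T),T)$.

Let $J$ be the first index with $|v_J|>2T$. Lemma 4.2 yields
$$\mathbb EN^*\le C\sum_{j\ge0}2^{-j/2}\min\big(2^j\ell(T),T\big)\le C\sqrt{T\ell(T)},$$
where the last bound follows by splitting the sum at $2^j=T/\ell(T)$.

By (2.4), applied conditionally on the $U_j$, we have $(o|\xi)_{v_Jo}\le r$ with probability at least $1-\beta/2$. On this event, (2.2) gives $(v_Jo|\xi)_{ao}\ge T-r-\delta$ whenever $|a|\le T$. So $N(\xi,T)=N^*$ on this event once $T$ is large. Markov's inequality finishes the proof.

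**(b)** Let $J$ be the first time with $d(w_J,H)\ge2k$. Before this time, $Hw_n$ stays in a ball of radius $Ck$ in $Y$. Apply Lemma 4.1 to $\min(J,n)$ and let $n\to\infty$. We get
$$\sum_{j\ge0}\mathbb P(J>j,\ Hw_j=y)\le Ck\qquad\text{for all }y.$$
The ball is finite, so $\mathbb EJ<\infty$.

Apply Lemma 4.2 with $b_j=g_j$ and $T=\infty$. Now $W_j$ does not depend on $j$, and it is summable by (4.2) and the first moment assumption. Hence $\mathbb EN^*\le Ck$.

With probability at least $1-\beta/2$ we have $(e|\xi)_{w_J}\le r$. Put $r'=2r+4\delta$. By (2.3), a ray $\gamma$ to $\xi$ then satisfies $d(\gamma(|w_J|),H)\ge2k-r'$. For large $k$ it follows that $T_k(\xi)\le|w_J|-k+r'$. If $|a|\le T_k(\xi)$, then (2.2) gives
$$(w_J|\xi)_a\ge k-r'-r-\delta>R+\delta.$$
So $N(\xi,T_k(\xi))\le N^*$ on this event, and Markov's inequality applies again. ∎

## 5. Proofs of Theorems B and C

**Lemma 5.1.** *Suppose the exit measure $\nu_0$ of a process is not singular to $\nu$. Then there are an admissible pair and $\alpha,\beta,n_0>0$ with the following property. Whenever $\mathbb P(B)\le\beta$ and $\nu(E)\le\beta$, some sample path outside $B$ has $\xi^+\notin E$ and*
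$$\#\big(\{s_0,\dots,s_n\}\cap\mathcal T(o,\xi^+)\big)\ge\alpha n\qquad\text{for all }n\ge n_0.\tag{5.1}$$

*Proof.* Let $\lambda=\nu_0\wedge\nu\ne0$ and $\mathbb P'=\frac{d\lambda}{d\nu_0}(\xi^+)\,\mathbb P$. By Lemma 3.1 and countability, we can choose the pair, $\alpha$ and $n_0$ so that (5.1) has positive $\mathbb P'$-measure, say $3\beta$. Now use $\mathbb P'(B)\le\mathbb P(B)$ and $\mathbb P'(\xi^+\in E)=\lambda(E)\le\nu(E)$. ∎

In both proofs below, we take these data and the corresponding constant $C_1$ of Proposition 4.3.

*Proof of Theorem B.* Put $n=\lfloor\beta T/\ell_0(T)\rfloor$. Since $\ell_0(T)=o(T)$, we have $n\to\infty$ as $T\to\infty$. The event
$$B=\Big\{\sum_{i=1}^n\min(|h_i|,T)\ge T\Big\}$$
has probability at most $\beta$. Outside $B$, we have $|s_i|\le T$ for $0\le i\le n$. Let $E$ be the exceptional set of Proposition 4.3(a). For large $T$, Lemma 5.1 gives a path with
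$$\alpha\lfloor\beta T/\ell_0(T)\rfloor\le N(\xi^+,T)\le C_1\sqrt{T\ell(T)}.$$
This proves the inequality.

By dominated convergence, a finite moment of order $p<1$ gives $\ell_0(T)=o(T^{1-p})$. A finite first moment gives $\ell_0(T)=O(1)$. The same holds for $\ell$. So $2p+q\ge2$ implies $\ell_0(T)^2\ell(T)=o(T)$, and the measures are singular. ∎

*Proof of Theorem C.* Fix an integer $A>C_1/\alpha$. For a large integer $k$, put $n=Ak$ and $t_k=e^{k/(2C_0)}$, with $C_0$ from (2.5). Suppose that $\mathbb P(|h_1|_H>t_k)\le\beta/n$.

Then $B=\{\max_{1\le i\le n}|h_i|_H>t_k\}$ has probability at most $\beta$. Take a path given by Lemma 5.1, with $E$ the exceptional set of Proposition 4.3(b).

Let $0\le i\le n$ and $s_i\in\mathcal T(e,\xi^+)$. Let $z$ be a vertex on a ray from $e$ to $\xi^+$ with $|z|\le|s_i|$. By (2.3), $(e|s_i)_z\le2R+4\delta$. By (2.5), for large $k$,
$$d(z,H)\le2R+4\delta+C_0\log(2+nt_k)<k.$$
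Thus $|s_i|<T_k(\xi^+)$. Now (5.1) gives $\alpha Ak\le N(\xi^+,T_k(\xi^+))\le C_1k$, a contradiction.

Hence $\mathbb P(|h_1|_H>t_k)>\beta/(Ak)$ for all large $k$. The theorem follows by monotonicity in $t$. ∎

## 6. Proof of Theorem D

We show that, at infinitely many scales, the maximum of $\chi$ along a typical ray is concentrated in an interval of bounded length. Translating the ray by $g$ moves this interval by $\chi(g)$.

Let $(w_n)$ be the walk on $H$, with limit $\xi$ and hitting measure $\nu$. We may assume that the order $p$ of the finite moment is at most $1$. Note that $\chi$ is Lipschitz on $G$. Define:

- $Z(h)$, the maximum of $\chi$ over vertices of geodesics in $X$ from $e$ to $h$;
- $Q(\xi,I)$, the maximum of $\chi$ over vertices $z$ of geodesic rays from $e$ to $\xi$ with $|z|\in I$.

**Step 1: quantiles.** Put $\theta=1/100$, and fix a multiple $A$ of $4$ with $4(1-\theta)^{A/4}\le\theta$. Put $n_j=A^j$. Let $t_j$ and $z_j$ be the largest integers with
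$$\mathbb P(|w_{n_j}|\ge t_j)\ge\theta,\qquad\mathbb P(Z(w_{n_j})\ge z_j)\ge\theta.$$
Then $t_j\to\infty$. By (2.5), $0\le Z(h)\le C\log(2+|h|_H)$ for $h\in H$. Also $\mathbb E|w_n|_H^p\le Cn$. Markov's inequality gives $0\le z_j\le Cj$ for $j\ge1$, and therefore
$$\liminf_{j\to\infty}(z_{j+2}-z_j)<\infty.\tag{6.1}$$

**Step 2: concentration.** All constants below are independent of $j$. Put $x_i=w_{in_j}$ for $0\le i\le A$. Call a block $b=x_i^{-1}x_{i+1}$ *long* if $|b|\ge t_j$, and *high* if $Z(b)\ge z_j$. Divide the $A$ blocks into four consecutive groups of equal size. With probability at least $1-\theta$, the second group contains a high block and each of the other groups contains a long block.

Choose $r$ with $A^2\sigma(r)\le\theta$. By (2.4), with probability at least $1-\theta$,
$$(x_i|\xi)_{x_{i'}}\le r\qquad\text{for all }0\le i<i'\le A.$$

Assume that both events occur. By (2.2), $|x_i|-|x_{i+1}|\le2r+\delta$. Combining this with (2.1) gives
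$$|x_{i+1}|\ge|x_i|+d(x_i,x_{i+1})-C.$$
Let $\gamma$ be any ray from $e$ to $\xi$. By (2.3) and thinness of quadrilaterals, each geodesic $[x_i,x_{i'}]$ is within Hausdorff distance $C$ of the part of $\gamma$ between times $|x_i|$ and $|x_{i'}|$. Since $\chi(x_i)=0$, we conclude that
$$|x_A|\ge3t_j-C,\qquad Q\big(\xi,[t_j-C,|x_A|+C]\big)\ge z_j-C,\qquad Q\big(\xi,[0,|x_A|]\big)\le Z(x_A)+C.$$

Apply this at the scales $j$ and $j+1$. Each of the inequalities $|w_{n_{j+1}}|\le t_{j+1}$ and $Z(w_{n_{j+2}})\le z_{j+2}$ fails with probability less than $\theta$. So with probability at least $1-6\theta$,
$$Q\big(\xi,[t_j-C,t_{j+1}+C]\big)\ge z_j-C,\qquad Q\big(\xi,[0,3t_{j+1}-C]\big)\le z_{j+2}+C.\tag{6.2}$$

**Step 3: translates.** Geodesic rays from $e$ and from $g$ to $g\xi$ lie within a uniform distance of each other outside a ball whose radius depends only on $g$. So (6.2) gives a constant $C_2$, independent of $g$, such that the sets
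$$E_j(k)=\big\{\zeta:\ z_j-C_2\le Q(\zeta,[t_j/2,\,2t_{j+1}])-k\le z_{j+2}+C_2\big\}$$
satisfy $g_*\nu(E_j(\chi(g)))\ge0.9$ for each $g\in G$ and all $j\ge j(g)$.

Every probability measure $\lambda=f\nu$ is a limit, in total variation, of countable convex combinations of the measures $h_*\nu$, $h\in H$. Indeed, $f_n=\mathbb E[f(\xi)\mid w_1,\dots,w_n]$ converges to $f(\xi)$ in $L^1$, and the law of $\xi$ under $f_n\mathbb P$ is $\mathbb E[f_n\,(w_n)_*\nu]$. Since $\chi(gh)=\chi(g)$, it follows that
$$\liminf_{j\to\infty}\lambda\big(E_j(\chi(g))\big)\ge0.9\qquad\text{for every probability measure }\lambda\ll g_*\nu.$$

If $g_*\nu\not\perp\nu$, choose $\lambda$ absolutely continuous with respect to both. Then $E_j(0)$ meets $E_j(\chi(g))$ for all large $j$, so $|\chi(g)|\le z_{j+2}-z_j+2C_2$ for all large $j$. By (6.1), there is $L$ such that $g_*\nu\perp\nu$ whenever $|\chi(g)|>L$.

**Step 4: the equivariant map.** For each $g$ with $|\chi(g)|>L$, choose a Borel set $B_g$ with $\nu(B_g)=1$ and $\nu(g^{-1}B_g)=0$. The set $W=\bigcap_g(B_g\setminus g^{-1}B_g)$ carries $\nu$, and $gW\cap W=\emptyset$ whenever $|\chi(g)|>L$. On $D=GW$, the map
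$$\pi(\xi)=\max\{\chi(g):\xi\in gW\}$$
is therefore finite, Borel and equivariant. ∎

## 7. Fibered 3-manifolds

**Lemma 7.1.** *A set $D$ as in the definition of $\chi$-dissipativity is null for every totally ergodic $\Gamma$-invariant class, and for the stationary measure of every walk generating $\Gamma$.*

*Proof.* The sets $\{\pi\text{ even}\}$ and $\{\pi\text{ odd}\}$ are invariant under $\chi^{-1}(2\mathbb Z)$, and the other elements of $\Gamma$ exchange them. Total ergodicity forces both to be null. For a stationary measure $\nu$, apply the maximum principle to $n\mapsto\nu(\pi^{-1}(n))$. ∎

*Proof of Theorem 1.* Let $\Lambda_\pm\subset\partial^2\Gamma_0$ be the sets of oriented leaves of the two lifted laminations. Let $\Lambda_F\subset\partial^2\Gamma_0$ be the set of pairs with $F(x)=F(y)$. By [CT], $\Lambda_F$ consists of $\Lambda_+\cup\Lambda_-$ and the countably many diagonals of their complementary polygons.

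By local finiteness, an atom of a current is a lift of a closed geodesic. Its endpoints have distinct images under $F$, because nontrivial elements of $\Gamma$ are loxodromic. So currents have no atoms in $\Lambda_F$, and condition 1 is equivalent to $c(\Lambda_F)=0$.

**1 ⇒ 2.** Apply parts 2 and 5 of Theorem A with $G=\Gamma$, $X=\mathbb H^3$ and $H=\Gamma_0$. Take $D=\Gamma E_{\Gamma_0}$ and $\pi=\max\Pi$, identifying $\Gamma/\Gamma_0$ with $\mathbb Z$. This pair does not depend on $c$.

**2 ⇒ 3.** This is Lemma 7.1.

**3 ⇒ 1.** Suppose, say, that $c_+=c|_{\Lambda_+}\ne0$. The sum of $c_+$ and its flip is a transverse measure on the lamination. Pseudo-Anosov laminations are uniquely ergodic [FLP, Exposé 12], so this sum is a multiple of the standard transverse measure $\lambda_+$.

Let $[\eta]$ be the image of $[\lambda_+]$ under the map that sends an unoriented leaf $\{x,y\}$ to $F(x)=F(y)$. It is also the image of $[c_+]$, so $\eta\ll F_*\mu_c$.

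The group $\Gamma$ acts on $S^1=\partial\Gamma_0$ by conjugation. The map $F$ is equivariant for this action, and each element rescales $\lambda_+$. Hence $[\eta]$ is $\Gamma$-invariant.

If $\Gamma'<\Gamma$ has finite index, then $\Gamma'\cap\Gamma_0$ is the fiber group of a finite cover of $M$. Its pseudo-Anosov monodromy has the same lifted laminations. By unique ergodicity on that fiber, $\Gamma'\cap\Gamma_0$ acts ergodically on the unoriented leaves, hence on $[\eta]$. So $[\eta]$ is totally ergodic, and condition 3 fails. ∎

To recover Hamenstädt's theorem, let $c$ have class $[\mu]\times[\mu]$. Since $F$ is finite-to-one, Fubini's theorem shows that the restriction of $\mu\times\mu$ to $\Lambda_F$ is purely atomic. Thus $c(\Lambda_F)=0$, and $[\mu_c]=[\mu]$.

We use the following consequence of the discretization of Brownian motion [LS, BL, BP]. Lebesgue measure on $S^2$, normalized as the visual measure from $o$, is the hitting measure of a symmetric, fully supported probability measure $m_{\mathrm{Leb}}$ on $\Gamma$ with a finite exponential moment.

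*Proof of Theorem 2(a) and (b).* The hitting measure of $m_0$ on $S^2$ is $F_*\mu$. Up to additive and multiplicative constants, $|\cdot|_2$ and $|\cdot|_3$ are the word lengths of $\Gamma_0$ and $\Gamma$. Part (a) follows from Theorem D and from parts 1 and 2 of Theorem A. Part (b) follows from Theorem C and from Theorem B with $(p,q)=(1/2,1)$. Lebesgue measure is the case $m=m_{\mathrm{Leb}}$. ∎

## 8. Sharpness

We use Furstenberg's first return construction. That a walk on a normal subgroup can have the same hitting measure as an ambient walk was observed in [KZ, §6]. Here we need tail estimates.

Let $\tau$ be the first return time to the identity of a random walk on a countable group. Suppose that, with probability at least $1/2$, the walk stays up to time $n$ in a given set of size $V$. Then
$$\mathbb P(\tau>n)\le2V/(n+1).\tag{8.1}$$
Indeed, let $u_n$ be the expected number of visits to the identity up to time $n$. No point has more expected visits, so $u_n\ge(n+1)/(2V)$. Decomposing according to the last visit gives $u_n\,\mathbb P(\tau>n)\le1$.

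*Proof of Theorem 2(c).* Let $m$ be any symmetric, fully supported measure on $\Gamma$ with finite second moment, for example $m_{\mathrm{Leb}}$. Let $\tau$ be the first return time of $\chi(w_n)$ to $0$. By Kolmogorov's inequality, (8.1) applies with $V=O(\sqrt n)$. Hence
$$\mathbb P(\tau>n)\le Cn^{-1/2},\qquad\mathbb E\min(\tau,n)\le C\sqrt n.$$
Let $m_0$ be the law of $h=w_\tau$. It has full support in $\Gamma_0$. The $m_0$-walk is a subsequence of the $m$-walk, so the two have the same hitting measure on $S^2$.

By Wald's identity and Markov's inequality, for integers $t\ge1$,
$$\mathbb P(|h|_3>t)\le\mathbb P(\tau>t)+t^{-1}\,\mathbb E|g_1|_3\;\mathbb E\min(\tau,t)\le Ct^{-1/2}.\tag{8.2}$$

Next, outside an event of probability $O(1/k)$, the following three bounds hold.

- $\tau\le k^2$.
- $|\chi(w_n)|\le k$ for $n\le\min(\tau,k^2)$. This follows from Doob's inequality, since the stopped martingale has variance $O(k)$.
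- $|g_n|_3\le k$ for $n\le\min(\tau,k^2)$. The failure probability is at most $\mathbb E\min(\tau,k^2)\cdot\mathbb P(|g_1|_3>k)$.

Fix $\psi\in\Gamma$ with $\chi(\psi)=1$. When these bounds hold, $h$ is a word of length $O(k^3)$ in $\psi^{\pm1}$ and generators of $\Gamma_0$, and all its prefixes have $|\chi|=O(k)$. So $h$ is a product of $O(k^3)$ conjugates $\psi^is\psi^{-i}$, with $s$ a generator of $\Gamma_0$ and $|i|=O(k)$. Each conjugate has $\Gamma_0$-length $e^{O(k)}$. Therefore
$$\mathbb P\big(\log(1+|h|_2)>t\big)\le C/t.\tag{8.3}$$
The bounds (8.2) and (8.3) give the stated moments. ∎

In this example $\ell_0(T)^2\ell(T)=O(T)$ and $\mathbb P(|h|_2>t)=O(1/\log t)$. So the lower bounds of Theorems B and C are attained up to constant factors.

**Infinitely generated subgroups.** Let $G$ be free of rank two, and map it onto $(\mathbb Z/2)\wr\mathbb Z$ with kernel $H$. Let $K$ be the preimage of $\bigoplus_{\mathbb Z}\mathbb Z/2$. It is an increasing union of subgroups $K_j\supset H$ with $[K_j:H]=2^j$.

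Choose $m$ with support $K$, finite first moment, and $m(K\setminus K_j)\le\exp(-2^j)$. For the projected walk on $K/H$, (8.1) applies with $V=O(\log n)$. As in (8.2), the first return to $H$ satisfies
$$\mathbb P(|w_\tau|>t)=O(t^{-1}\log^2t).$$
This walk on $H$ has all moments of order less than $1$, and it has the same hitting measure as $m$, although $[K:H]=\infty$. So finite generation cannot be dropped from Theorem B, and the first moment in Theorem A cannot be replaced by a moment of smaller order.
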